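# Approximate Synthesis from Finite-Valued Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transducer can be read as a specification that lists the acceptable outputs for each input word. The *approximate uniformisation problem* asks whether some sequential (input-deterministic) transducer always comes within a bounded number of edits of an acceptable output. The problem is known to be decidable for functional specifications and undecidable in general. We show that it is decidable for *finite-valued* specifications, and PSPACE-complete when they are given as unions of unambiguous transducers. We also determine what can be achieved when the answer is negative. On inputs of length at most $n$, the best error of an online algorithm with unrestricted memory and bounded output rate is $O(1)$, $\Theta(\sqrt n)$ or $\Theta(n)$. The case that applies is decidable, and in the first case finite memory suffices.

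## 1 Introduction

Synthesis is the task of turning a specification of input–output behaviour into a program. For transformations of words, specifications are commonly given by nondeterministic finite state transducers, and programs by sequential transducers, which write their output while reading the input and never retract it. The resulting decision problem is called *sequential uniformisation*. It is undecidable [4].

Decidability is recovered for *finite-valued* transducers, in which the number of outputs per input is bounded by a constant. Weber [14] showed that these are effectively finite unions of unambiguous transducers. Filiot, Jecker, Löding and Winter [7] proved that their sequential uniformisation problem is decidable. Exact uniformisation is a fragile requirement, however. A single output letter that depends on the distant future can make a specification unrealisable.

A recent line of work relaxes such questions by allowing a bounded number of edits. Aiswarya, Manuel and Sunny [2] computed the edit distance between two functional transducers. Mathew and Sunny [11] did so for finite-valued transducers, and also computed the *relative distance* from a given sequential function to a finite union of sequential functions. These are verification results, since both machines are supplied. On the synthesis side, Filiot, Jecker, Madnani and Sunny [8] showed how to decide whether a functional transducer is within bounded distance of *some* sequential one. They introduced the same question for relations, called *approximate uniformisation*, and proved it undecidable.

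To our knowledge, the finite-valued case has remained open. It cannot be solved one component at a time, because an implementation may have to follow different components on different inputs (Example 4). Nor does [7] apply to the relation obtained by allowing $k$ edits, because that relation need not be finite-valued and $k$ is unknown.

We show that approximate uniformisation is decidable for finite-valued transducers, and PSPACE-complete for unions of unambiguous transducers (Theorem 8). This comes from a classification that concerns all online algorithms of bounded output rate, whatever their memory. Their best possible error is bounded, of order $\sqrt n$, or of order $n$ (Theorem 7). In particular, an algorithm with error $o(\sqrt n)$ can be replaced by a finite state one with constant error, and an algorithm with error $o(n)$ by one with error $O(\sqrt n)$. We know of no earlier such classification, even for functional transducers.

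The procedure solves two finite safety games, in which one player keeps a set of runs that she is still able to imitate. Her opponent plays either a letter or an idempotent of the transition monoid. An idempotent stands for a long stretch of input, and forces her to discard runs whose loops are incompatible. Unlike the bounded-delay games of [7], the positions contain no output words, which is what allows a polynomial space bound.

Several ingredients have precedents. Letting idempotents stand for unbounded iteration comes from the theory of distance automata [13]. Our online factorisation of the input is in the spirit of factorisation forests [12] and their deterministic variant [6]. The link between edit distance and conjugacy is from [1, 2], and our final determinisation step follows the approach of [8].

## 2 Preliminaries

We fix notation and state the known results on which the proofs rely.

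**Words and distances.** The *edit distance* $d(x,y)$ is the least number of insertions, deletions and substitutions of letters that turn $x$ into $y$. The *prefix distance* is $\|x,y\|=|x|+|y|-2|z|$, where $z$ is the longest common prefix of $x$ and $y$. Two words are *conjugate* if they have the form $xy$ and $yx$. We use the following facts.

- **(D1)** $\big||x|-|y|\big|\le d(x,y)\le\max(|x|,|y|)$.
- **(D2)** $|d(x,y)-d(x',y')|\le d(xx',yy')\le d(x,y)+d(x',y')$.
- **(D3)** If $x$ and $y$ are not conjugate, then $d(x^N,y^N)\ge N$.

Fact (D2) follows from the triangle inequality, since removing a common prefix or suffix does not change $d$. Fact (D3) follows from (D1) when $|x|\ne|y|$. When $|x|=|y|$, fewer than $N$ edits would leave a copy of $x$ intact, and a factor of $y^N$ of length $|y|$ is conjugate to $y$.

**Finite state transducers.** A *transducer* $\mathcal T$ from $A^*$ to $B^*$ has a finite set of states $Q$, initial states $I$, final states $F$, and finitely many transitions $p\xrightarrow{a\mid y}q$ with $a\in A$ and $y\in B^*$. Each final state carries a *final word* in $B^*$. The *output* of a run is the concatenation of the outputs of its transitions. A run is *initial* if it starts in $I$, and *accepting* if it also ends in $F$. The *result* of an accepting run is its output followed by the final word of its last state.

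The transducer defines the relation $R$ in which $R(u)$ is the set of results on input $u$. It is *finite-valued* if $|R(u)|$ is bounded, and *functional* if $|R(u)|\le1$ for all $u$. It is *unambiguous* if each input has at most one accepting run, and *trim* if each state lies on an accepting run. It is *sequential* if it has one initial state and at most one transition per state and input letter. A function is *rational* (resp. *sequential*) if a functional (resp. sequential) transducer defines it.

Every finite-valued transducer is effectively equivalent to a finite disjoint union of trim unambiguous transducers [14]. From now on, $\mathcal T$ is such a union with $m$ components, $R$ is its relation, and $\ell\ge1$ bounds the length of its transition outputs and final words. Trimness and unambiguity give the following property.

- **(U)** On a given word, there is at most one run between two given states, and at most one initial run ending in a given state.

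**Proposition 1** ([1, 2]; part 2 is also stated in [8]).

1. *If all pairs in a subsemigroup of $B^*\times B^*$ are conjugate, then there is a word $z$ such that either $xz=zy$ for all its pairs $(x,y)$, or $zx=yz$ for all of them.*
2. *Consider a finite graph whose edges are labelled by pairs of words. If every closed walk carries a conjugate pair, then $d(x,y)$ is bounded over the labels $(x,y)$ of all walks.*

**Proposition 2** ([5, 3, 9]). *Let $h$ be a rational function.*

1. *If $h$ is sequential, then $\|h(x),h(y)\|=O(\|x,y\|+1)$ on its domain.*
2. *Otherwise, there are words $s_0,s,s_1,s_2$ such that, for all $N$, both words $s_0s^Ns_i$ lie in the domain and $\|h(s_0s^Ns_1),h(s_0s^Ns_2)\|\ge N-O(1)$.*
3. *Whether a transducer is functional, and whether a functional transducer defines a sequential function, are decidable in nondeterministic logarithmic space.*

Part 2 expresses the failure of Choffrut's twinning property. In that case a trim transducer for $h$ has two initial runs on $s_0$, with outputs $x_1,x_2$, followed by loops on $s$, with outputs $y_1,y_2$. Either $|y_1|\ne|y_2|$, or both are nonempty and $x_1y_1^\omega\ne x_2y_2^\omega$. The words $s_1,s_2$ lead on to final states.

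**Approximate implementations.** We compare sequential transducers with a much larger class of programs.

**Definition 3** (Translators and error). A *translator* is a map $\Phi:A^*\to B^*$ with $\Phi(\varepsilon)=\varepsilon$ such that, for some constant $c$ called its *rate*, each $\Phi(ua)$ is obtained from $\Phi(u)$ by appending at most $c$ letters. Its *error* is

$$\mathrm{err}_\Phi(n)=\max_{u\in\mathrm{dom}(R),\ |u|\le n}\ \ \min_{y\in R(u)}d(\Phi(u),y),$$

with $\max\emptyset=0$. The relation $R$ has *online error* $\Theta(g)$ if some translator has error $O(g)$ and every translator has error $\Omega(g)$. An *approximate uniformiser* of $R$ is a sequential function $f$ with domain $\mathrm{dom}(R)$ such that $\sup_u\min_{y\in R(u)}d(f(u),y)$ is finite.

The last quantity is the relative distance of [11]. A translator need not have finite memory, or even be computable. The bound on the rate prevents it from waiting for an end marker and then writing everything at once. Dropping the final words of an approximate uniformiser yields a translator with bounded error.

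**Example 4.** Let $\sigma$ range over $\{0,1\}$.

1. Let $g_0$ map $a^n0$ to $0a^n$ and $a^n1$ to $1b^n$. A translator writes almost the same word on both inputs, so the online error is $\Theta(n)$. The same holds for $g_1$, which maps $a^n0$ to $0b^n$ and $a^n1$ to $1a^n$.
2. The union $g_0\cup g_1$ has no exact sequential uniformiser. It has the approximate uniformiser $a^n\sigma\mapsto a^n$.
3. Let $g$ map each block $a^k\sigma$ of a word in $(a^+\{0,1\})^*$ to $\sigma a^k$. Intuitively, a translator that lags by $L$ letters can handle short blocks exactly, and pays one edit for each of the at most $n/L$ long ones. Example 9 confirms that the online error is $\Theta(\sqrt n)$.

## 3 Approximate uniformisation of finite-valued transducers

This section defines the two games and states the main results. The next three sections supply the upper bounds, the lower bounds and the algorithm.

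### 3.1 Idempotents and their loops

The *type* of a word $w$ is the relation $\mu(w)\subseteq Q\times Q$ consisting of the pairs joined by a run on $w$. We compose relations from left to right, so that $\mu$ is a morphism onto a finite monoid. We write $SX$ for the image of a set $S$ under a relation $X$. For an idempotent $e$ of $\mu(A^*)$, put $L_e=\mu^{-1}(e)$ and $\mathrm{Fix}(e)=\{q\mid(q,q)\in e\}$.

**Lemma 5.** *For each $(p,r)\in e$ there is a unique state $q$, called its* pivot, *with $(p,q),(q,r)\in e$. It belongs to $\mathrm{Fix}(e)$. If $(p,q),(q,q'),(q',r)\in e$, then $q=q'$.*

*Proof.* The pivot exists because $e=ee$. It is unique by (U), applied to $ww$ for some $w\in L_e$. In the last statement, both $q$ and $q'$ are pivots of $(p,r)$. Finally, if $q$ is the pivot of $(p,r)$ and $q'$ is the pivot of $(q,r)$, then $q=q'$ by the last statement, so $(q,q)\in e$. ∎

Thus a run on a product of several words of $L_e$ is in one and the same state at all the inner boundaries.

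For $q\in\mathrm{Fix}(e)$ and $w\in L_e$, let $h_{e,q}(w)$ be the output of the unique run from $q$ to $q$ on $w$. The *loop function* $h_{e,q}:L_e\to B^*$ is rational, and it is a semigroup morphism. Write $q\sim_eq'$ if $h_{e,q}(w)$ and $h_{e,q'}(w)$ are conjugate for every $w\in L_e$. This is an equivalence relation on $\mathrm{Fix}(e)$. By Proposition 1(1), there is a constant $\kappa_0$ such that

$$q\sim_eq'\quad\Longrightarrow\quad d\big(h_{e,q}(w),h_{e,q'}(w)\big)\le\kappa_0\ \text{ for all } w\in L_e. \tag{1}$$

### 3.2 The selection games

A *weak answer* to $e$ is either the empty set or a class of $\sim_e$. A *strong answer* is obtained from a weak answer by keeping exactly those $q$ for which $h_{e,q}$ is sequential. Distinct answers of the same kind are disjoint. For an answer $P$, let $e_P$ be the set of pairs in $e$ whose pivot lies in $P$.

**Definition 6** (Selection games). A *position* is a pair $(S,G)$, where $S=I\mu(u)$ for some word $u$ and $G\subseteq S$. Play starts at $(I,I)$. In each round, Adam makes one of two kinds of move.

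- He plays a letter $a$. The new position is $(S\mu(a),G\mu(a))$.
- He plays an idempotent $e$, and Eve picks an answer $P$ to $e$. The new position is $(Se,Ge_P)$.

A position is *bad* if $S\cap F\ne\emptyset$ and $G\cap F=\emptyset$. Eve wins if no bad position occurs. She must use weak answers in the *weak game* and strong answers in the *strong game*. A position is *winning* if Eve has a winning strategy from it.

By (U), the states in $S$ correspond to the initial runs on the input read so far. Those in $G$ represent the runs that Eve can still imitate.

**Theorem 7.** *Exactly one of the following holds.*

1. *Eve wins the strong game, and $R$ has an effectively constructible approximate uniformiser.*
2. *Eve wins the weak game but not the strong game, and $R$ has online error $\Theta(\sqrt n)$.*
3. *Eve loses the weak game, and $R$ has online error $\Theta(n)$.*

*Proof.* The upper bounds in the first two cases are Lemmas 15 and 13. The translator that writes nothing has error $O(n)$. The lower bounds are Lemma 20. The conditions on the games cover all possibilities, and the three conclusions exclude one another. ∎

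Lemmas 22 and 23 determine the complexity of the games. Together with Weber's decomposition, they give the second main result.

**Theorem 8.** *Approximate uniformisation is decidable for finite-valued transducers, and so is each case of Theorem 7. Each of these problems is PSPACE-complete when the input is a union of unambiguous transducers.*

**Example 9.** The function $g$ of Example 4 has a transducer with an initial and final state $s$ and, for each $\sigma$, transitions $s\xrightarrow{a\mid\sigma a}p_\sigma$, $p_\sigma\xrightarrow{a\mid a}p_\sigma$ and $p_\sigma\xrightarrow{\sigma\mid\varepsilon}s$. All runs on a word containing a digit pass through $s$ after that digit, so an idempotent type of such a word has at most one fixed state. For the remaining types $\mu(\varepsilon)$ and $\mu(a)$, all loop functions coincide. Hence Eve can keep $G=S$ in the weak game.

For $e=\mu(a0)$, the only fixed state is $s$, and the words $a0a^N\sigma$ show that $h_{e,s}$ is not sequential. Adam wins the strong game by playing $e$.

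## 4 Constructing implementations

Fix one of the two games and assume that Eve wins it. Her strategy reacts to idempotents, whereas an implementation sees only letters. We first build a finite automaton that detects idempotent behaviour in the input and consults the strategy. We then imitate the runs that this automaton retains.

### 4.1 From strategies to selectors

A *trace* is a finite sequence of rounds, each of which is a letter $a$ or a pair $(e,P)$ with $P$ an answer to $e$. Its *profile* is the componentwise product of the corresponding pairs $(\mu(a),\mu(a))$ and $(e,e_P)$. Profiles form a finite monoid. Every profile $(Y,X)$ satisfies $X\subseteq Y$, and a trace with this profile leads from $(S,G)$ to $(SY,GX)$.

Suppose that two traces contain the same moves of Adam, and that the second components of their profiles share a pair $(p,r)$. *Then the traces are equal.* To see this, replace each move $e$ by $ww$ for some $w\in L_e$. The resulting word has a unique run from $p$ to $r$. Its state in the middle of each $ww$ belongs to both answers, so these answers coincide.

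The next lemma says that Eve can answer an idempotent *after* a stretch of that type has been played, without needing any run that she discarded during the stretch.

**Lemma 10.** *Let $(e,X)$ be an idempotent profile, and let $(S,G)$ be a winning position with $S=Se$ and $G=GX$. For an answer $P$ to $e$, put $X_P=Xe_PX$. Then $(e,X_P)$ is a profile and $X_P\subseteq X\cap e_P$. Moreover, $(S,GX_P)$ is winning for some $P$.*

*Proof.* Let $\pi$ be a trace with profile $(e,X)$. The trace $\pi\,(e,P)\,\pi$ has profile $(e,X_P)$. Since $X\subseteq e$, Lemma 5 gives

$$X_P=\{(p,r)\mid (p,q),(q,r)\in X\text{ for some }q\in P\}.$$

This set is contained in $XX=X$ and in $e_P$.

If $S=\emptyset$, any answer will do. Otherwise, starting from $(S,G)$, let Adam play $e$, then his moves in $\pi$, and then the letters of a word in $L_e$. Let Eve follow a winning strategy. She gives an answer $P$ to the first move, and the second part becomes a trace $\pi'$ with some profile $(e,X')$. The positions $(S,Ge_PX')$ and $(S,Ge_PX'e)$ are winning.

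By trimness, Adam can lead a state of $S$ to $F$ using letters. Hence $Ge_PX'e$ is nonempty. As $G=GX$, there are states with

$$(p,q)\in X,\qquad (q,q')\in e_P,\qquad (q',q'')\in X',\qquad (q'',r)\in e.$$

Lemma 5 gives $q=q'=q''$, so $(q,q)\in X'$. Also $(p,q)\in XX$, and the intermediate state must be the pivot of $(p,q)$, which is $q$. Thus $(q,q)\in X$.

By the observation before the lemma, $\pi'=\pi$. Therefore $Ge_PX'=GXe_PX=GX_P$, and $(S,GX_P)$ is winning. ∎

**The selector.** The *selector* is a deterministic automaton whose state is a stack of profiles, written from bottom to top and initially empty. A stack with product $(Y,Z)$ represents the position $(IY,IZ)$. On reading $a$, the selector pushes $(\mu(a),\mu(a))$. It then repeats the following operation for as long as possible, resolving all choices by a fixed rule that depends only on the stack.

> **Merge.** Write the stack as $\alpha\beta\gamma$, where $\beta$ and $\gamma$ are nonempty and have the same idempotent product $(e,X)$. Replace $\beta\gamma$ by the single cell $(e,X_P)$, where $P$ is given by Lemma 10 for the current position.

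Before a merge, the position $(S,G)$ satisfies $S=Se$ and $G=GX$. Afterwards it is $(S,GX_P)$, because $XX_P=X_P$. Hence the position is always winning.

Each merge shortens the stack, so the processing of a letter terminates. At that point, the stack without its top cell is a prefix of the stack held before the letter was read. By induction, the stack contains no two adjacent nonempty factors with the same idempotent product. Ramsey's theorem bounds the length of such sequences over a finite monoid. The selector is therefore finite and effectively constructible.

Let $(I\mu(u),G(u))$ be the position after reading $u$. An initial run on $u$ is *selected* if it ends in $G(u)$. Each stack cell *covers* the factor of the input from which it was built, and its first component is the type of that factor. Selected runs have three properties.

- **(S1)** Every $u\in\mathrm{dom}(R)$ has a selected accepting run, since the position is not bad.
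- **(S2)** Prefixes of selected runs are selected. Indeed, $X_P\subseteq X$ gives $G(ua)\subseteq G(u)\mu(a)$, and (U) applies.
- **(S3)** For each cell $(Y,X)$, the pair of states of a selected run at the two ends of the covered factor lies in $X$. Indeed, the definition of $G(u)$ provides an initial run with this property and the same last state, and (U) applies.

**Lemma 11.** *Suppose that the selector has the same state after $u$ and after $uw$, where $w\ne\varepsilon$. Then there are a factorisation $w=w_1w_2$ with $e=\mu(w_2w_1)$ idempotent, and an answer $P$ to $e$, with the following property. Every loop on $w$ rooted at a state of $G(u)$ is in $P$ after reading $w_1$.*

*Proof.* Run the selector on $uw^3$. It performs the same operations on each copy of $w$. These include a merge, since the height returns to its previous value. Choose a merge among them that leaves the least height $j$. It occurs after $t-|w|$, $t$ and $t+|w|$ input letters, for some $t$ with $t-|w|>|u|$. By minimality, it is the last operation for its letter. From its first occurrence onwards, the factor covered by cell $j$ always starts at the same place.

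Let $(e,X)$ and $P$ be the data of this merge. At time $t$, let $x$ and $y$ be the factors covered by $\beta$ and $\gamma$. Since $\beta$ begins with cell $j$, the factor $x$ extends at least up to time $t-|w|$. So the cells of $\gamma$ were built from letters read after that time. By periodicity, at time $t+|w|$ the segment $\beta$ covers $xw'$, where $|w'|=|w|$ and $y$ is a prefix of $w'$. The word $w'$ is a cyclic shift $w_2w_1$ of $w$, where $w_1$ is the part of a copy of $w$ that has been read when $x$ ends.

We have $\mu(x)=\mu(y)=\mu(xw')=e$. Since $y$ is a prefix of $w'$,

$$\mu(w')=e\,\mu(w')=\mu(xw')=e.$$

Now take a loop on $w$ at $r\in G(u)$. The initial run on $u$ ending in $r$, followed by three copies of the loop, is selected. By (S2) and (S3), the pair of its states at the ends of $xy$ lies in $X_P\subseteq e_P$. Its state between $x$ and $y$ is the pivot of this pair, and so belongs to $P$. ∎

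### 4.2 Imitating the selected runs

Let $\mathcal T'$ be the product of the selector with $\mathcal T$, restricted to the states $(\tau,q)$ such that $\tau$ is reached on some word $u$ and $q\in G(u)$. By (S2), selected runs are runs of $\mathcal T'$. Lemmas 12 and 14 below play the roles of the approximate and the strongly connected twinning properties of [8].

**Lemma 12.** *There is a constant $\kappa$ such that any two runs of $\mathcal T'$ on the same word, starting with the same selector state, have outputs at distance at most $\kappa$.*

*Proof.* Such pairs of runs are walks in a finite graph with vertices $(\tau,q,q')$. Consider a closed walk on a nonempty word $w$. By Lemma 11, its two outputs are cyclic shifts of $h_{e,p}(w_2w_1)$ and $h_{e,p'}(w_2w_1)$, for states $p,p'$ in one answer to $e$. Since $p\sim_ep'$, the outputs are conjugate. Proposition 1(2) concludes the proof. ∎

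**Lemma 13.** *If Eve wins the weak game, then some translator has error $O(\sqrt n)$.*

*Proof.* The translator runs the selector and cuts the input into blocks of lengths $1,2,3,\dots$. At the end of a block, it picks any run of $\mathcal T'$ on that block which starts with the correct selector state, if there is one. It writes the output of this run during the next block, at rate $\ell$.

An input in $\mathrm{dom}(R)$ of length at most $n$ has $k=O(\sqrt n)$ complete blocks. Fix a selected accepting run on it. On each complete block, the chosen output is within $\kappa$ of the output of this run. At most $\ell k$ chosen letters are still unwritten, and the rest of the run's result has length at most $\ell(k+1)$. The error is at most $\kappa k+\ell(2k+1)$. ∎

For the remainder of this section, the selector is the one obtained from the strong game. We abbreviate "strongly connected component" to SCC.

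**Lemma 14.** *There is a constant $D$ such that any two runs of $\mathcal T'$ on the same word, which start in the same state and stay in its SCC, have outputs at prefix distance at most $D$.*

*Proof.* Fix the starting state $s$. Let $Z$ be the set of nonempty words that label loops at $s$. We may assume that $Z\ne\emptyset$. Choose $z\in Z$ whose type $f$ is an idempotent in the minimal ideal of the finite semigroup $\mu(Z)$. Then $f\mu(Z)f$ is a group with identity $f$. Consequently, for every $x\in Z$ there is $x'\in Z$, taken from a fixed finite set, with $\mu(zxx')=f$.

Apply Lemma 11 to $z$. It gives $z=z_1z_2$ and $e=\mu(z_2z_1)$ such that the state $q$ of $\mathcal T$ visited by the loop after $z_1$ belongs to a strong answer. Thus $h_{e,q}$ is sequential.

Consider two runs from $s$ on a word $x$ that stay in the SCC, with outputs $y_1,y_2$. Extend the $i$th run by a word $t_i$ of bounded length, so that it returns to $s$ and $\mu(zxt_i)=f$. The word $v_i=z_2zxt_iz_1$ has type $\mu(z_2)f\mu(z_1)=e$. By (U),

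$$h_{e,q}(v_i)=\alpha\,y_i\,\beta_i,$$

where $\alpha$ does not depend on $i$ and $\beta_i$ has bounded length. Since $\|v_1,v_2\|$ is bounded, Proposition 2(1) bounds $\|y_1,y_2\|$. ∎

**Lemma 15.** *If Eve wins the strong game, then $R$ has an effectively constructible approximate uniformiser.*

*Proof.* The *follower* of a state $s$ of $\mathcal T'$ is a sequential machine that tracks all runs from $s$ which stay in the SCC of $s$. It writes the longest common prefix of their outputs, and stores the last state and the unwritten suffix of each run. It *dies* when no such run remains. The stored suffixes have length at most $D$, so the follower is finite.

Fix a topological order on the SCCs of $\mathcal T'$ and any order on its states. Call a state of $\mathcal T'$ *current* if a selected run on the input read so far ends in it. The uniformiser runs the selector and behaves as follows.

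- Whenever no follower is alive, it finds the earliest SCC $K$ containing a current state, if there is one. It launches the followers of all current states in $K$.
- On each letter it updates all followers. It copies what is written on this letter by the first follower that survives the letter, and writes nothing if none survives.
- It accepts $u$, with empty final word, if $I\mu(u)\cap F\ne\emptyset$.

Suppose that some state in $K$, or in an earlier SCC, is current at a time after the launch. By (S2), the selected run leading to it visited a current state at the launch. That state must lie in $K$, and the run has stayed in $K$ since. So a follower of this launch is still alive. It follows that successive launches use strictly later SCCs. If $\mathcal T'$ has $N$ states, at most $N$ followers are ever launched.

An input in $\mathrm{dom}(R)$ therefore splits into at most $2N$ factors. Each is either a single letter on which the last followers die, or a factor during which one follower is copied.

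For a factor of the second kind, take a run that the follower is still tracking at the end of the factor. Let $y'$ be its output on the factor, and let $y$ be the word written. Then $\alpha y'=y\beta$, where $\alpha$ and $\beta$ are the stored suffixes at the two ends. So $d(y,y')\le2D$. By Lemma 12, $y'$ is within $\kappa$ of the output on this factor of a fixed selected accepting run. The total error is at most $N(2D+\kappa+\ell)+\ell$. ∎

## 5 Lower bounds for translators

We now turn a winning strategy of Adam into an input on which a given translator performs badly. Fix a translator $\Phi$ of rate $c\ge\ell$ and a length $n$, and put $E=\max(1,\mathrm{err}_\Phi(n))$. Constants in this section may depend on $\mathcal T$ and $c$, but not on $n$ or $E$.

The *gap* of an initial run $\rho$ on $u$ is the distance between its output and $\Phi(u)$. For $b\in\mathbb N\cup\{\infty\}$, the run is *$b$-lost* if, whenever $|v|\le b$, every accepting run on $uv$ that extends $\rho$ has its result at distance greater than $E$ from $\Phi(uv)$. An extension of a $b$-lost run by $i\le b$ letters is $(b-i)$-lost. By (D1) and (D2),

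$$\mathrm{gap}(\rho)>E+c(b+1)\quad\Longrightarrow\quad\rho\text{ is $b$-lost}. \tag{2}$$

### 5.1 Eliminating runs

A single word can drive all inequivalent loops apart at linear speed. This is a quantitative relative of the pumping argument for connected loops in [11].

**Lemma 16.** *For every idempotent $e$ and integer $M\ge1$, there is $z\in L_e$ of length $O(M)$ such that $d(h_{e,q}(z),h_{e,q'}(z))\ge M$ for all $q\not\sim_eq'$.*

*Proof.* We add the inequivalent pairs one at a time, starting from any fixed word in $L_e$. Suppose that the statement holds, for every $M$, for the pairs treated so far. Choose $w\in L_e$ on which the next pair has non-conjugate outputs. Take $z$ of length $O(M)$ that separates the earlier pairs by $M+2M\ell|w|$.

If $z$ separates the new pair by $M$, keep it. Otherwise use $zw^{2M}$. By (D2) and (D3), it separates the new pair by at least $2M-M$. By (D1) and (D2), the earlier pairs lose at most $2M\ell|w|$. ∎

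The second lemma eliminates a run whose loop function is not sequential. It uses $O(E)$ blocks of length $O(E)$, and this is the origin of the square root.

**Lemma 17.** *Suppose that $h_{e,q}$ is not sequential. For every constant $c_2$ there is a constant $c_3$ with the following property. Let $\rho$ be an initial run ending in $q$, and let $\rho(t)$ be its extension by the loop on $t\in L_e$. If $\mathrm{gap}(\rho(t))\le E+c_2$ for all $t\in L_e$ with $|t|\le c_3E^2$, then $\rho(t)$ is $\infty$-lost for one of these $t$.*

*Proof.* Let $u$ be the input of $\rho$. Take $s_0,s,s_1,s_2$ from Proposition 2(2), and put $E'=E+c_2+c\max(|s_1|,|s_2|)$. Choose $r=s_0s^N$ of length $O(E)$ such that the words $x_i=h_{e,q}(rs_i)$ satisfy $\|x_1,x_2\|\ge6E'+2$. Call $rs_1$ and $rs_2$ *blocks*. Choose $c_3$ so that every product of at most $15E$ blocks has length at most $c_3E^2$.

**The translator has to commit.** Let $t$ be a product of fewer than $15E$ blocks, and let $y$ be the output of $\rho(t)$, where $\rho(\varepsilon)=\rho$. The hypothesis for $trs_i$, together with the bound on the rate, gives

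$$\big|\,|\Phi(utr)|-|yx_i|\,\big|\le E'\qquad(i=1,2).$$

Hence the lengths of $x_1$ and $x_2$ differ by at most $2E'$. If $j$ is the length of their longest common prefix, it follows that $|x_i|\ge j+2E'+1$ for both $i$. Thus $x_1$ and $x_2$ have different letters at position $j+1$, and

$$|\Phi(utr)|\ge(|y|+j+1)+E. \tag{3}$$

We call $|y|+j+1$ the *critical position* of the next block. The letter that the run outputs there reveals which block was chosen.

**Counting the choices.** There are $2^{15E}$ sequences of $15E$ blocks. Suppose that none of them makes the run $\infty$-lost. For each sequence, fix an alignment with at most $E$ edits between an extension of the run's output and an extension of the translator's output. An unedited letter at position $p$ of the former is matched with an equal letter at a position $p+\delta$ of the latter. The offset $\delta$ starts from $0$, and its total variation is at most $E$.

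Encode the sequence block by block.

- If the letter at the critical position is edited, write the index $1$ or $2$ of the block.
- Otherwise, write the change of offset since the last unedited critical position (or since the start) in unary, using $+$ or $-$, and then write $\bullet$.

Pad the code with $\bullet$ to length $16E$. At most $2E$ of its symbols differ from $\bullet$.

The code determines the sequence. Indeed, once a prefix $t$ has been decoded, we know the next critical position $p$ and the word $\Phi(utr)$. The code gives either the next block or the offset $\delta\le E$ at $p$. In the second case, (3) shows that position $p+\delta$ lies in $\Phi(utr)$, and its letter identifies the block.

However, by the standard bound $\sum_{i\le k}\binom Mi\le(3M/k)^k$, the number of codes is at most

$$4^{2E}\sum_{i\le2E}\binom{16E}{i}\le96^{2E}<2^{15E}.$$

This is a contradiction. ∎

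### 5.2 Simulating the game

Put $\Lambda=E$ for the weak game and $\Lambda=E^2$ for the strong game. For $G\subseteq I\mu(u)$, say that $(u,G)$ is *$(b,k)$-controlled* if the following conditions hold.

- We have $|u|+b\le n$.
- Every initial run on $u$ that ends outside $G$ is $b$-lost.
- The outputs of the initial runs on $u$ that end in $G$ are pairwise at distance at most $k$.

**Lemma 18.** *There is a constant $k_1$ such that, for every $k$, some constant $C$ has the following property. Let $b\ge\Lambda$, and let $(u,G)$ be $(Cb,k)$-controlled. Consider a move of Adam at $(I\mu(u),G)$ that leaves the first component nonempty. Then there is a word $x$ such that some possible outcome of this move has the form $(I\mu(ux),G')$, with $(ux,G')$ being $(b,k+k_1)$-controlled.*

*Proof.* If the move is a letter, take $x$ to be that letter. It suffices that $C\ge2$ and $k_1\ge c$.

Suppose that the move is an idempotent $e$. Fix a shortest $w\in L_e$, and a word $v$ of length at most $|Q|$ that leads from $I\mu(u)e$ to $F$. Put $Y=Ge\cap\mathrm{Fix}(e)$. For $q\in Y$ and $t\in L_e$, let $\rho_q(t)$ be the initial run on $uwt$ that ends in $q$. Its output is $y_q\,h_{e,q}(t)$, where the words $y_q$ are pairwise at distance at most $k'=k+c|w|$.

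All words $t$ used below have length $O(b)$, with a constant that does not depend on $C$. We take $C$ large enough that $|wtwv|+b\le Cb$ for all of them. Put $c_1=c(|w|+|Q|+1)$.

**Claim 19.** *For each such $t$, there is $q\in Y$ such that $\rho_q(t)$ is not $|wv|$-lost. In particular, $\mathrm{gap}(\rho_q(t))\le E+c_1$.*

*Proof of the claim.* The word $uwtwv$ lies in $\mathrm{dom}(R)$ and has length at most $n$. So it has an accepting run whose result is within $E$ of $\Phi(uwtwv)$. The prefix of this run on $u$ is not $Cb$-lost, and hence ends in $G$. By Lemma 5, the run is in the same state $q\in\mathrm{Fix}(e)$ after $uw$ and after $uwt$. Thus $q\in Y$, and the run extends $\rho_q(t)$. The bound on the gap follows from (2). ◁

Put $c_2=c_1+k'+\kappa_0$. Let $c_3$ be given by Lemma 17, large enough for all non-sequential loop functions. Put $J=0$ in the weak game and $J=|Q|c_3E^2$ in the strong game. In both cases, $b'=J+|wv|+b$ is $O(b)$.

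**Choosing a class.** Apply Lemma 16 with

$$M=2E+c_1+k'+c(b'+1)+1=O(b)$$

to obtain $z$. Let $q_0$ be the state given by Claim 19 for $z$, and let $K$ be its $\sim_e$-class. For $q\in Y\setminus K$, (D2) and the triangle inequality give

$$\mathrm{gap}(\rho_q(z))\ge M-k'-(E+c_1)>E+c(b'+1).$$

These runs are therefore $b'$-lost. In the weak game, put $P=K$ and $t^*=\varepsilon$.

**Removing non-sequential loops.** In the strong game, let $P$ be the strong answer obtained from $K$. Consider any $t\in L_e$ with $|t|\le J$. The state given by Claim 19 for $zt$ must lie in $K$, because $|twv|\le b'$. By (1), it follows that

$$\mathrm{gap}(\rho_q(zt))\le E+c_2\qquad\text{for all }q\in Y\cap K.$$

We may thus apply Lemma 17 to the states of $(Y\cap K)\setminus P$ in turn, each time appending at most $c_3E^2$ letters. We obtain $t^*\in L_e\cup\{\varepsilon\}$, of length at most $J$, such that $\rho_q(zt^*)$ is $\infty$-lost for all these states.

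**Completing the round.** Put $x=wzt^*w\in L_e$ and $G'=Ge_P$. The choice of $C$ gives $|ux|+b\le n$.

Consider an initial run on $ux$. If it is outside $G$ after $u$, it is $b$-lost. Otherwise, by Lemma 5, it extends $\rho_q(zt^*)$ for some $q\in Y$. If $q\notin P$, the two steps above show that it is $b$-lost.

By (U), the remaining runs are exactly those that end in $G'$. By (1), their outputs are pairwise at distance at most $k+2c|w|+\kappa_0$. It suffices to take $k_1\ge2c|w|+\kappa_0$ for each of the finitely many idempotents. ∎

**Lemma 20.** *If Adam wins the weak game, then every translator has error $\Omega(n)$. If he wins the strong game, then every translator has error $\Omega(\sqrt n)$.*

*Proof.* The game is finite, so Adam can force a bad position within some number $H$ of rounds. In doing so he never makes the first component empty. Let $C$ be large enough for Lemma 18 for all $k\le Hk_1$.

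Suppose that $n\ge C^H\Lambda$. Then $(\varepsilon,I)$ is $(C^H\Lambda,0)$-controlled. Follow Adam's strategy, letting Lemma 18 supply Eve's answers. After $i$ rounds, the current pair $(u,G)$ is $(C^{H-i}\Lambda,ik_1)$-controlled.

When a bad position is reached, we have $u\in\mathrm{dom}(R)$ and $|u|\le n$. Every accepting run on $u$ ends outside $G$, so its result is at distance greater than $E$ from $\Phi(u)$. This contradicts the definition of $E$.

Hence $n<C^H\Lambda$, which gives both bounds. ∎

## 6 Solving the games

The games have exponentially many positions and moves. We first show that the answers can be computed in polynomial space, and then that Eve faces at most $m$ real choices in any play.

### 6.1 Computing the answers

**Lemma 21.** *Given $e\subseteq Q\times Q$, one can decide in polynomial space whether $e$ is an idempotent of $\mu(A^*)$ and, if so, compute its weak and strong answers.*

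*Proof.* Membership in $\mu(A^*)$ is tested by guessing a word letter by letter. The function $h_{e,q}$ has a transducer with states $\mu(A^*)\times Q$, which can be generated in polynomial space. By Proposition 2(3), its sequentiality is decidable in polynomial space. It remains to test whether $q\sim_eq'$.

Call $z$ a *witness* for $w\in L_e$ if $h_{e,q}(w)\,z=z\,h_{e,q'}(w)$. This equation implies that the two outputs are conjugate. By Proposition 1(1), $q\sim_eq'$ holds exactly when, possibly after exchanging $q$ and $q'$, some $z$ is a witness for all of $L_e$.

The pairs $(h_{e,q}(w),h_{e,q'}(w))$ label the accepting paths of an automaton with states $\mu(A^*)\times Q\times Q$, initial state $(\mu(\varepsilon),q,q')$ and final state $(e,q,q')$. Let $N$ be its number of states, and trim it. Let $W$ be the set of words in $L_e$ of length at most $2N$.

A witness $z$ for $W$ is a witness for $L_e$. To see this, let a transition labelled $(y,y')$ act on the free group over $B$ by the bijection $g\mapsto y^{-1}gy'$. Give each state the value obtained from $z$ along a shortest path from the initial state. The final state gets the value $z$. Each transition maps the value of its source to the value of its target, since a shortest path from the target to the final state maps both of these elements to $z$. So every accepting path fixes $z$.

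Now let $z$ be a shortest witness for $W$, and suppose that it is nonempty. Then some word $y=h_{e,q}(w)$ with $w\in W$ is nonempty, and $z$ is a prefix of $y^\omega$ for every such $y$. These words have length at most $2N\ell$. If $|z|\ge4N\ell$, the theorem of Fine and Wilf shows that they have a common primitive root. This root commutes with all of them, so removing it from the front of $z$ gives a shorter witness. Hence $|z|<4N\ell$.

It therefore suffices to try $\varepsilon$ and the prefixes of $y_0^\omega$ of length below $4N\ell$, where $y_0$ is one fixed nonempty value of $h_{e,q}$, if there is one. Such a value, and hence each candidate, can be generated in polynomial space by reachability tests. A candidate $z$ is a witness exactly when the union of $w\mapsto h_{e,q}(w)z$ and $w\mapsto zh_{e,q'}(w)$ is functional. This union has a transducer of exponential size, so Proposition 2(3) applies again. ∎

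### 6.2 Deciding the winner

**Lemma 22.** *The winner of either game can be determined in polynomial space.*

*Proof.* Call a position $(S,G)$ *covering* if the same input words are accepted from $S$ and from $G$. This is an equivalence test for nondeterministic automata, so it takes polynomial space. The initial position is covering, bad positions are not, and letters preserve the property. From a non-covering position, Adam wins by playing letters. We ignore moves that make $S$ empty, since they cannot help him.

At a covering position, call an answer *viable* if it leads to a covering position. Call a move *forced* if it is a letter or has exactly one viable answer. Adam wins from a covering position if and only if the following holds:

> Some sequence of forced moves, answered viably, reaches a position with an unforced move whose viable answers (possibly none) all lead to positions won by Adam.

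The condition is clearly sufficient. If it fails, Eve answers viably until the first unforced move, and then moves to a winning position.

We bound the depth of this recursion. Let $r(G)$ be the maximum, over all words $x$, of the number of runs on $x$ from $G$ to $F$. As $G\subseteq I\mu(u)$ for some $u$, and the components are unambiguous, we have $r(G)\le m$. No round increases $r$, because the new set is contained in $G\mu(w)$ for some word $w$.

Suppose that $e$ has two viable answers $P\ne P'$. The sets $Ge_P$ and $Ge_{P'}$ are disjoint, by (U) applied to $uww$ with $w\in L_e$. Both lie in $Ge$, and they accept the same nonempty language. Taking a word that attains $r(Ge_P)$, we get

$$r(G)\ge r(Ge)\ge r(Ge_P)+1.$$

So each recursive call decreases $r$, and the depth is at most $m$.

Each level of the recursion enumerates positions and moves, and tests reachability in a graph whose vertices have polynomial size. By Lemma 21 and Savitch's theorem, each level uses polynomial space. ∎

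**Lemma 23.** *Deciding any one of the three cases of Theorem 7 is PSPACE-hard.*

*Proof.* It is PSPACE-complete to decide whether the union of the languages $L_1,\dots,L_k$ of given deterministic automata is $\Sigma^*$ [10]. With fresh letters $a$ and $\#$, let $R$ consist of the following pairs, for all $n$:

- $(a^n,a^n)$;
- $(a^n\#w,\varepsilon)$ for every $w\in\Sigma^*$;
- $(a^n\#w,a^n)$ for every $i$ and every $w\in L_i$.

This is a union of $k+2$ sequential functions. If the union of the $L_i$ is $\Sigma^*$, copying the letters $a$ uniformises $R$ exactly.

Otherwise, fix a word $w$ outside the union. If a translator has error at most $E$ on $a^n$ and on $a^n\#w$, then

$$n-E\le|\Phi(a^n)|\le|\Phi(a^n\#w)|\le E.$$

So the online error is $\Theta(n)$. As PSPACE is closed under complement, this proves hardness of cases 1 and 3.

For case 2, take the union of $R$ with a copy, over a disjoint input alphabet, of the function in Example 9. The resulting relation has online error $\Theta(\sqrt n)$ if the union of the $L_i$ is $\Sigma^*$, and $\Theta(n)$ otherwise. ∎

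## 7 Discussion and conclusion

Approximate uniformisation is decidable for finite-valued transducers, and the online error of such a specification has only three possible orders of growth. For a union of sequential transducers, all loop functions are sequential and the two games coincide. The error is then either bounded or linear, and the proof of Lemma 23 shows that the problem is already PSPACE-complete in this case.

The polynomial space bound concerns the decision problem for a decomposed transducer. For an arbitrary finite-valued transducer, the cost of Weber's decomposition must be added. We have not tried to optimise the size of the uniformiser. The construction guarantees some bound on the number of edits, but it does not determine the least bound that a sequential transducer can achieve. Computing that optimum is left open.

Theorems 7 and 8 hold unchanged for every metric within constant factors of $d$, including the insertion–deletion and Damerau–Levenshtein distances. They do not cover the Hamming distance, for which conjugate loops need not produce close outputs. It would also be interesting to know whether the same three orders of growth describe finite-valued two-way and streaming string transducers.

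## References

1. C. Aiswarya, A. Manuel and S. Sunny. Deciding conjugacy of a rational relation. In *DLT 2024*. Full version: arXiv:2307.06777.
2. C. Aiswarya, A. Manuel and S. Sunny. Edit distance of finite state transducers. In *ICALP 2024*, LIPIcs 297, article 125.
3. M.-P. Béal, O. Carton, C. Prieur and J. Sakarovitch. Squaring transducers: an efficient procedure for deciding functionality and sequentiality. *Theoretical Computer Science* 292, 2003.
4. A. Carayol and C. Löding. Uniformization in automata theory. In *Proceedings of the 14th Congress of Logic, Methodology and Philosophy of Science*, 2014.
5. C. Choffrut. Une caractérisation des fonctions séquentielles et des fonctions sous-séquentielles en tant que relations rationnelles. *Theoretical Computer Science* 5, 1977.
6. T. Colcombet. A combinatorial theorem for trees. In *ICALP 2007*.
7. E. Filiot, I. Jecker, C. Löding and S. Winter. On equivalence and uniformisation problems for finite transducers. In *ICALP 2016*. arXiv:1602.08565.
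8. E. Filiot, I. Jecker, K. Madnani and S. Sunny. Approximate problems for finite transducers. In *ICALP 2025*, LIPIcs 334, article 155. arXiv:2504.17299.
9. E. Filiot, N. Mazzocchi and J.-F. Raskin. A pattern logic for automata with outputs. In *DLT 2018*. arXiv:1810.03515.
10. D. Kozen. Lower bounds for natural proof systems. In *FOCS 1977*.
11. P. Mathew and S. Sunny. Edit distance of finite-valued transducers. In *ICALP 2026*, LIPIcs 374, article 186. arXiv:2605.06269.
12. I. Simon. Factorization forests of finite height. *Theoretical Computer Science* 72, 1990.
13. I. Simon. On semigroups of matrices over the tropical semiring. *RAIRO Informatique Théorique et Applications* 28, 1994.
14. A. Weber. Decomposing finite-valued transducers and deciding their equivalence. *SIAM Journal on Computing* 22, 1993.
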